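\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hc}{\hat{c}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\topbag}{top}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}

\title{A short proof of low treewidth pattern covering\\
via small and cheap separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the pattern covering theorem of Fomin, Lokshtanov, Marx,
Pilipczuk, Pilipczuk, and Saurabh, in a stronger form. From an apex-minor-free graph $G$
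and an integer $k$ one can sample, in polynomial time, a set $A\subseteq V(G)$ such that
\begin{itemize}
\item the treewidth of $G[A]$ is $\Oh(\sqrt{k}\log k)$, and
\item each set of at most $k$ vertices lies in $A$ with probability at least
$2^{-\Oh(\sqrt{k}\log^2 k)}$.
\end{itemize}
The set need not be connected, and the probability does not depend on the size of $G$.
We build a tree decomposition by the usual top-down recursion, deterministically and
without reference to the pattern. The pattern is handled afterwards, by Markov's inequality
and one guess of a few colors. Derandomization and the extension to all proper minor-closed
classes follow directly.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many graph problems ask for a small pattern in a large host graph, such as a directed path
on $k$ vertices or a cheapest cycle of length $k$. If the host is planar, Baker's
layering~\cite{Baker} reduces the search to subgraphs of treewidth $\Oh(k)$, where dynamic
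programming takes time exponential in $k$. The pattern itself has treewidth only
$\Oh(\sqrt k)$. Fomin, Lokshtanov, Marx, Pilipczuk, Pilipczuk, and Saurabh~\cite{FLMPPS}
showed that the host can be brought almost down to this width while keeping the pattern
with inverse-subexponential probability. Their theorem holds for all graphs that exclude a
fixed \emph{apex graph} as a minor, that is, a graph with a vertex whose deletion leaves a
planar graph.

Their proof is a long randomized recursion which keeps guessing where the pattern is.
It uses clustering, a duality between chains of separators and almost disjoint paths, and
three kinds of special vertices. The success probability is tracked by three potentials
through three different recursive steps.

Two later works are closest to our subject, and both build on the duality theorem
of~\cite{FLMPPS}. Nederlof~\cite{Nederlof} observed that a separator of size $k^{\Oh(1)}$
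is good enough if it contains few vertices of the pattern. By repeatedly improving cycle
separators, he obtained deterministic algorithms that detect and count possibly disconnected
patterns in planar graphs. Marx, Pilipczuk, and Pilipczuk~\cite{MPP} developed a randomized
improvement process for $H$-minor-free graphs, treating nearly embeddable graphs first.
They sample a subgraph with a tree decomposition of width $\Oh(k\log k)$ whose bags, on
success, contain $\Oh(\sqrt k\log^2 k)$ vertices of the pattern. This recovers the
applications of~\cite{FLMPPS}, although the stated width is larger.

\myparagraph{Main result.}
We give a direct proof of the following statement.

\begin{theorem}\label{thm:main}
Fix an apex graph $H$. Some randomized polynomial-time algorithm takes an $H$-minor-free
graph $G$ and an integer $k\geq 2$, and returns a set $A\subseteq V(G)$ such that:
\begin{enumerate}[(P1)]
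\item the treewidth of $G[A]$ is $\Oh(\sqrt{k}\log k)$;
\item for each $X\subseteq V(G)$ with $|X|\leq k$, we have
$\Prob(X\subseteq A)\geq 2^{-\Oh(\sqrt{k}\log^2 k)}$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1]{FLMPPS}, where $G[X]$ must be connected and the probability
is smaller by a factor polynomial in $|V(G)|$. We use no result of
\cite{FLMPPS,Nederlof,MPP}. Besides the minimax theorem, linear programming, and textbook
facts on tree decompositions, we need only Propositions~\ref{prop:approx}
and~\ref{prop:local} below, which serve to carry out Baker's layering. Our recursion has one
kind of step, makes no guesses, and never modifies the graph.

\myparagraph{Techniques and their origins.}
The aim of getting bags of polynomial size that are sparse for the pattern is
Nederlof's~\cite{Nederlof}. We find separators by the flow--cut duality of Leighton and
Rao~\cite{LR} (see~\cite{FHL} for vertex cuts), with region growing as in~\cite{GVY}.
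That the loss is logarithmic in the treewidth goes back to Chekuri, Khanna, and
Shepherd~\cite{CKS}. Sampling a minor from a flow is due to Biswal, Lee, and Rao~\cite{BLR};
for the form with subdivided edges, see Korhonen and Lokshtanov~\cite{KL} and Le~\cite{Le}.
The recursion is that of Robertson and Seymour~\cite{RS}. Random sets that rarely contain
any given vertex, and separators that are light apart from a few outliers, were studied by
Dvo\v{r}\'ak~\cite{Dvorak16,Dvorak20}. We pass from weights to probabilities by
multiplicative updates~\cite{AHK}.

We add two observations to these tools. First, in a graph of small treewidth, random paths
seldom meet at vertices of very low congestion (Lemma~\ref{lem:congestion}); such vertices
resemble the private vertices of paths in~\cite{FLMPPS}. Second, a suitable choice of costs
makes the losses on all levels of the recursion sum as a geometric series
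(Lemma~\ref{lem:decomp}).

\myparagraph{Outline.}
Section~\ref{sec:overview} explains the plan and Section~\ref{sec:prelims} collects the
standard facts. The separators are constructed in Section~\ref{sec:tools}, and
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:conc} discusses
derandomization and open problems. The appendix, which Theorem~\ref{thm:main} does not need,
treats arbitrary excluded minors and saves a logarithmic factor.

\section{Overview of the proof of Theorem~\ref{thm:main}}\label{sec:overview}

After Baker's layering the treewidth is polynomial in $k$. Put $t\approx\sqrt k$, and ignore
logarithmic factors in this section. We construct a random set $S$ and a tree decomposition
such that
\begin{enumerate}[(a)]
\item each vertex belongs to $S$ with probability about $1/t$ or less;
\item each bag has at most about $t$ vertices outside $S$;
\item each bag has $k^{\Oh(1)}$ vertices in total.
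\end{enumerate}
These properties imply the theorem. By~(c), the vertices can be colored with $k^{\Oh(1)}$
colors so that no bag repeats a color. By~(a), the pattern typically has at most about
$\sqrt k$ vertices in $S$. We guess their colors and delete the vertices of $S$ that have
other colors. By~(b), about $\sqrt k$ vertices survive in each bag.

\myparagraph{Separators.}
Taking every $t$-th layer as $S$ would give (a) and (b), so the issue is~(c). We therefore
want balanced separators that are cheap for prescribed vertex costs and also have few
vertices. To get both, we add a small surcharge to the cost of every vertex. If no cheap
separator existed, duality would give a flow of low congestion, and a few random flow paths
would form a large clique minor unless they collide. The surcharge gives the flow room at
arbitrarily many vertices, so a union bound over all vertices cannot exclude collisions.
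Small treewidth solves this: to see whether two subpaths can meet, it suffices to inspect one
bag for each of them.

\myparagraph{Recursion.}
For (a) it is enough to make $S$ carry about a $1/t$ fraction of any given vertex weights.
At each step of the recursion we fix a weight threshold. Separator vertices below the
threshold go to $S$, and the costs ensure that there are only about $t$ others. The threshold
falls geometrically along the recursion, and a vertex is charged appreciably only while the
threshold is close to its own weight. Hence the depth of the recursion plays no role.

\section{Preliminaries}\label{sec:prelims}

\myparagraph{Notation.}
For a vertex set $R$, we write $N(R)$ for the set of its neighbors outside $R$, and
$N[R]=R\cup N(R)$. For a function $g$ on vertices, $g(R)=\sum_{v\in R}g(v)$. Paths and
components are identified with their vertex sets, and a single vertex counts as a path.
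Hidden constants depend only on the excluded minor. Numbers given to algorithms are rationals
written in binary.

\myparagraph{Tree decompositions.}
Our tree decompositions are rooted. For any nonnegative vertex weights, every tree
decomposition of $G$ has a bag $Y$ such that each component of $G-Y$ carries at most half of
the total weight; see the proof of \cite[Lemma~7.19]{Book}. For a nonempty connected set $Q$,
the nodes whose bags meet $Q$ form a subtree. Let $\topbag(Q)$ be the bag at the root of this
subtree.

\begin{lemma}\label{lem:top}
If connected sets $Q$ and $Q'$ intersect, then $Q'$ meets $\topbag(Q)$ or $Q$ meets
$\topbag(Q')$.
\end{lemma}
\begin{proof}
The two subtrees share a node. Both their roots are ancestors of this node, so the deeper
root belongs to both subtrees.
\end{proof}

\begin{proposition}[Amir~\cite{Amir}]\label{prop:approx}
Given a graph of treewidth at most $b$, where $b\geq 2$, one can compute a tree decomposition
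of width $\Oh(b\log b)$ in deterministic polynomial time.
\end{proposition}

\myparagraph{Locally bounded treewidth.}
The next fact, which \cite{FLMPPS} also relies on, is our only use of the assumption that $H$
is an apex graph. Any polynomial bound in $r$ would be enough for us.

\begin{proposition}[Demaine and Hajiaghayi~\cite{DH}]\label{prop:local}
For a fixed apex graph $H$, connected $H$-minor-free graphs of radius $r$ have
treewidth $\Oh(r)$.
\end{proposition}

\section{Auxiliary tools}\label{sec:tools}

In this section and in Section~\ref{ss:recursion} we work in the following setting. The graph
$G$ has vertex set $V$ of size $n\geq 1$ and no $K_h$ minor, where $h\geq 3$ is a constant.
It comes with a tree decomposition whose bags have at most $\tau$ vertices, where
$\tau\geq 2$. We are also given a positive integer $t$, and running times may depend
polynomially on $t$ and $\tau$. Put
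\[
\eps=\frac{1}{\tau^2}\qquad\text{and}\qquad \delta=\frac{1}{2h^4}.
\]
A \emph{cost function} is a function $c\colon V\to[0,1]$ with
\begin{equation}\label{eq:cost}
\sum_{v\in V}c(v)^{3/2}\leq 2t^2 .
\end{equation}
We write $\hc(v)=c(v)+\eps$ for the cost with the surcharge. In this section $c$ is an
arbitrary cost function, and our goal is a balanced separator $W$ with
$\hc(W)=\Oh(t\log\tau)$.

\subsection{Congestion of random paths}

Let $\mu$ be a probability distribution on $V$. A \emph{routing} assigns to each pair
$(x,y)\in V^2$ a probability distribution whose possible outcomes are the $x$--$y$ paths and
the empty set. Its \emph{random path} $P$ is obtained by drawing $x$ and $y$ independently
from $\mu$, and then drawing $P$ from the distribution assigned to $(x,y)$. The
\emph{congestion} of a vertex $v$ is $f(v)=\Prob(v\in P)$.

\begin{lemma}\label{lem:congestion}
If a routing satisfies $\Prob(P=\emptyset)\leq\delta$, then $f(v)\geq\delta\hc(v)/(8t)$ for
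some vertex $v$.
\end{lemma}
\begin{proof}
Suppose that there is no such vertex. We first show that an independent copy $P'$ of $P$
satisfies
\begin{equation}\label{eq:collision}
\Prob(P\cap P'\neq\emptyset)\leq\delta .
\end{equation}
Let $U=\{v\colon c(v)\geq\eps\}$. On $U$ we have $f\leq\delta c/(4t)$, as well as
$c^2\leq c^{3/2}$ and $c\leq\tau c^{3/2}$. So \eqref{eq:cost} gives
\[
\Prob(P\cap P'\cap U\neq\emptyset)\leq\sum_{v\in U}f(v)^2\leq\frac{\delta^2}{8}
\qquad\text{and}\qquad
\Exp|P\cap U|=f(U)\leq\frac{\delta\tau t}{2}\leq\tau t-1 .
\]
Deleting $U$ cuts $P$ into at most $|P\cap U|+1$ subpaths. Let $T(P)$ be the union of
$\topbag(Q)$ over these subpaths~$Q$; then $\Exp|T(P)|\leq\tau^2t$. Outside $U$ we have
$f\leq\delta/(4\tau^2t)$. By independence, $P'$ meets $T(P)\setminus U$ with probability at
most $\delta/4$, and the same holds with $P$ and $P'$ exchanged. By Lemma~\ref{lem:top}, one
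of these two events occurs whenever $P$ and $P'$ meet outside $U$. As
$\delta^2/8+\delta/2\leq\delta$, this proves~\eqref{eq:collision}.

Let $F$ be the graph $K_h$ with every edge subdivided twice, and orient its $b=3\binom h2$
edges arbitrarily. Map the vertices of $F$ to $V$ independently according to $\mu$. For each
edge of $F$, independently, draw an outcome from the distribution assigned to the images of
its ends. Each outcome is distributed as~$P$, and two edges without a common end get
independent outcomes. Since $b+\binom b2<2h^4=1/\delta$, with positive probability every edge
gets a path and edges without a common end get disjoint paths. Fix such a choice.

For a vertex $i$ of $K_h$, let $C_i$ be the union of the paths of the edges of $F$ incident
with $i$. The sets $C_i$ are nonempty, connected, and pairwise disjoint. The path of the
middle edge between $i$ and $j$ meets $C_i$ and $C_j$. It avoids all other sets $C_l$ and
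the paths of all other middle edges. Keeping a shortest $C_i$--$C_j$ subpath of each such
path and contracting, we obtain a $K_h$ minor of $G$, a contradiction.
\end{proof}

\subsection{Duality}

Given lengths $\ell\colon V\to\mathbb{R}_{\geq0}$, let $\dist(x,y)$ be the minimum of
$\ell(Q)$ over the $x$--$y$ paths $Q$, or $\infty$ if there is none. Both ends are counted,
so $\dist(x,x)=\ell(x)$. Call a set $D$ \emph{narrow} if $\dist(x,y)\leq\delta/2$ for all
$x,y\in D$.

\begin{lemma}\label{lem:lengths}
Given a probability distribution $\mu$ on $V$, one can compute in polynomial time lengths
$\ell$ such that $\sum_v\hc(v)\ell(v)\leq 8t$ and every narrow set $D$ has
$\mu(D)\leq1-\delta/4$.
\end{lemma}
\begin{proof}
Consider the game in which one player picks $\ell\geq0$ with $\sum_v\hc(v)\ell(v)\leq8t$, the
other picks a routing, and the first player receives
$\Prob(P=\emptyset)+\sum_v f(v)\ell(v)$. Both strategy sets are polytopes, and the payoff is
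affine in each strategy. Against any routing, the first player can get at least $\delta$.
This is clear if $\Prob(P=\emptyset)>\delta$; otherwise give length $8t/\hc(v)$ to the vertex
$v$ of Lemma~\ref{lem:congestion} and length $0$ to all others. By the minimax theorem, a
single $\ell$ gets at least $\delta$ against all routings. Apply this to the routing that
takes a shortest path when $\dist(x,y)\leq1$ and the empty set otherwise. We obtain
\begin{equation}\label{eq:spread}
\sum_{x,y\in V}\mu(x)\mu(y)\min(1,\dist(x,y))\geq\delta .
\end{equation}
If $D$ is narrow, the left side is at most $\delta/2+1-\mu(D)^2$. Hence
$\mu(D)\leq\sqrt{1-\delta/2}\leq1-\delta/4$.

Lengths maximizing the left side of~\eqref{eq:spread} are found by a linear program. Add
variables $d_{xy}\leq1$ with $d_{xx}\leq\ell(x)$ and $d_{xv}\leq d_{xu}+\ell(v)$ for all $x$
and all adjacent $u,v$, and maximize $\sum_{x,y}\mu(x)\mu(y)d_{xy}$.
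\end{proof}

Standard region growing turns the lengths into a separator.

\begin{lemma}\label{lem:separator}
There is an integer $p=\Oh(t\log\tau)$, with $p\geq2$ and depending only on $h,t,\tau$, for
which the following holds. Given a cost function $c$ and weights
$\mu\colon V\to\mathbb{R}_{\geq0}$, one can compute in polynomial time a set $W$ with
$\hc(W)\leq p$ such that every component $D$ of $G-W$ has $\mu(D)\leq\mu(V)/8$.
\end{lemma}
\begin{proof}
We may assume that $\mu(V)=1$. It suffices to achieve $\mu(D)\leq1-\delta/4$. Indeed, we can
then start from $W=\emptyset$ and proceed in rounds. In a round, for each of the fewer than
$8$ components of $G-W$ of weight above $1/8$, we apply the weaker statement to $G$ and to
$\mu$ conditioned on that component, and we add the result to~$W$. After $\Oh(1/\delta)$
rounds no such component remains.

Take $\ell$ from Lemma~\ref{lem:lengths}, and a bag $Y$ such that all components of $G-Y$
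have weight at most $1/2$. Start with $G'=G$ and $W=\emptyset$. While $G'$ contains a vertex
$y\in Y$, let $d(v)$ be the distance from $y$ to $v$ in $G'$, and define
\begin{gather*}
I(r)=\{v\in V(G')\colon d(v)<r\},\qquad
\Gamma(r)=\{v\in V(G')\colon d(v)-\ell(v)<r\leq d(v)\},\\
\vol(r)=\frac{8t}{\tau}+\int_0^r\hc(\Gamma(s))\,ds .
\end{gather*}
For $r>0$, the set $I(r)\cup\Gamma(r)$ contains $y$ and all neighbors of $I(r)$ in $G'$.
A vertex $v$ lies in $\Gamma(s)$ only for $s$ in an interval of length $\ell(v)$, so
\begin{equation}\label{eq:vol}
\vol(r)\leq\frac{8t}{\tau}+\sum_{v\in I(r)\cup\Gamma(r)}\hc(v)\ell(v)\leq(\tau+1)\vol(0).
\end{equation}
Except at finitely many points, the derivative of $\ln\vol(r)$ is $\hc(\Gamma(r))/\vol(r)$.
Therefore some $r\in(0,\delta/4]$ satisfies
\[
\hc(\Gamma(r))\leq\frac{4\ln(\tau+1)}{\delta}\,\vol(r).
\]
We find one by minimizing $\hc(\Gamma(r))/\vol(r)$; the minimum is attained at $\delta/4$ or
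at an end of one of the intervals above. Add $\Gamma(r)$ to $W$ and delete
$I(r)\cup\Gamma(r)$ from $G'$.

There are at most $\tau$ steps and the deleted sets are disjoint. By~\eqref{eq:vol}, the
values $\vol(r)$ of all steps sum to at most $16t$, so $\hc(W)=\Oh(t\log\tau)$. A component of
$G-W$ lies either in one of the sets $I(r)$, and then it is narrow, or in the final graph
$G'$, and then it avoids $Y$. In both cases its weight is at most $1-\delta/4$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Recursive scheme}\label{ss:recursion}

We keep the setting of Section~\ref{sec:tools} and the number $p$ of
Lemma~\ref{lem:separator}, and we put $\beta=56p/t^2$. Given a set $S\subseteq V$, define the
\emph{load} of a set $Z\subseteq V$ as
\[
\|Z\|=|Z\setminus S|+\eps|Z| .
\]
A tree decomposition of $G$ is \emph{good for $S$} if all its bags have load at most $7p$.
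Each bag then has at most $7p$ vertices outside $S$, and at most $7p\tau^2$ vertices in total.

\begin{lemma}\label{lem:decomp}
Given weights $w\colon V\to\{1,4,4^2,\ldots\}$, one can compute in polynomial time a set $S$
with $w(S)\leq\beta\,w(V)$ and a tree decomposition of $G$ that is good for $S$.
\end{lemma}
\begin{proof}
If $\beta\geq1$, take $S=V$ and the given decomposition. So assume that $56p<t^2$. For
$R\subseteq V$ and $\theta>0$, let
\[
\Phi_\theta(R)=\sum_{v\in R}\min\Bigl(1,\frac{w(v)}{\theta}\Bigr)^{3/2},
\qquad\text{so that}\qquad \Phi_{\theta/4}(R)\leq 8\,\Phi_\theta(R).
\]
A recursive call receives a nonempty connected set $R$ with $\|N(R)\|\leq4p$. It returns a
tree decomposition of $G[N[R]]$ whose root bag contains $N(R)$. Whether a vertex belongs to
$S$ is decided once, when it first enters a bag. At the start of a call this has been decided
for all of $N(R)$ and for no vertex of $R$. We make one initial call for each component of $G$
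and join the resulting trees arbitrarily.

\myparagraph{The step.}
The \emph{threshold} of the call is the least $\theta\in\{1,4,4^2,\ldots\}$ with
$\Phi_\theta(R)\leq t^2$. Put
\[
c(v)=\begin{cases}
\min(1,w(v)/\theta)&\text{if }v\in R,\\
1&\text{if }v\in N(R)\setminus S,\\
0&\text{otherwise.}
\end{cases}
\]
This is a cost function, since $\sum_v c(v)^{3/2}\leq t^2+4p\leq2t^2$. Apply
Lemma~\ref{lem:separator} to $G$ and $c$ twice: with the weights $c^{3/2}$ on $R$, and with
the weights $\hc$ on $N(R)$, each extended by zero. These weights are rational, and the
latter are exactly the loads. Let $W$ consist of both separators and one arbitrary vertex of
$R$. Then $\hc(W)\leq2p+2\leq3p$.

The root bag is $Z=N(R)\cup(W\cap R)$. A vertex $v\in W\cap R$ is put into $S$ if and only if
$w(v)<\theta$. We recurse on every component $R'$ of $G[R\setminus W]$ and attach the
decompositions obtained below $Z$. Since $N(R')\subseteq Z$, this gives a tree decomposition
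of $G[N[R]]$. Every call places a new vertex in a bag, so there are at most $n$ calls.

\myparagraph{Loads.}
Every vertex of $W\cap N[R]$ outside $S$ has cost $1$. Hence
$\|W\cap N[R]\|\leq\hc(W)\leq3p$, and so $\|Z\|\leq7p$. Each set $R'$ lies in a component $D$
of $G-W$, and $N(R')\subseteq(N(R)\cap D)\cup(W\cap N[R])$. By the choice of the second
separator, $\|N(R')\|\leq4p/8+3p\leq4p$, as the recursive call requires.

\myparagraph{The weight of $S$.}
A call with threshold $1$ adds nothing to $S$, and all calls below it have threshold $1$ too.
Consider a call with threshold $\theta>1$. By minimality, $\Phi_{\theta/4}(R)>t^2$, so
$\Phi_\theta(R)>t^2/8$. Each vertex that this call adds to $S$ lies in $W$ and has
$w(v)=\theta c(v)$. The weight added is thus at most
\[
3p\,\theta\leq\frac{24p}{t^2}\cdot\theta\,\Phi_\theta(R).
\]
By the choice of the first separator, each $R'$ has $\Phi_\theta(R')\leq t^2/8$. So
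$\Phi_{\theta/4}(R')\leq t^2$, and the threshold for $R'$ is at most $\theta/4$. Consequently,
among the calls with threshold $\theta$ none is a descendant of another, and their sets $R$
are pairwise disjoint. Summing over $\theta\in\{4,4^2,\ldots\}$, we get
\[
w(S)\leq\frac{24p}{t^2}\sum_{v\in V}\,\sum_\theta\,
\theta\min\Bigl(1,\frac{w(v)}{\theta}\Bigr)^{3/2}.
\]
For a fixed $v$, the terms with $\theta\leq w(v)$ sum to at most
$w(v)(1+\frac14+\frac1{16}+\cdots)=\frac43w(v)$. The terms with $\theta>w(v)$ sum to
$w(v)(\frac12+\frac14+\cdots)=w(v)$. Hence
$w(S)\leq\frac{24p}{t^2}\cdot\frac73\,w(V)=\beta\,w(V)$.
\end{proof}

\begin{corollary}\label{cor:list}
Let $m=\lceil\ln(2n)/\beta\rceil$. One can compute in polynomial time sets $S_1,\ldots,S_m$,
each with a tree decomposition of $G$ that is good for it, such that every vertex lies in at
most $3\beta m$ of the sets.
\end{corollary}
\begin{proof}
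Start with all weights equal to $1$. For $i=1,\ldots,m$, obtain $S_i$ from
Lemma~\ref{lem:decomp} and multiply the weights of its vertices by $4$. Each round multiplies
the total weight by at most $1+3\beta$. If a vertex lies in $a$ of the sets, then
$4^a\leq n(1+3\beta)^m\leq e^{4\beta m}$, so $a\leq3\beta m$. All weights have $\Oh(m)$ bits.
\end{proof}

\subsection{Sampling the cover}\label{ss:sampling}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Denote the input graph by $G_0$. It has no $K_h$ minor for $h=\max(3,|V(H)|)$, and we may
assume that $k\leq|V(G_0)|$. Fix a set $X$ of at most $k$ vertices. The algorithm makes three
random choices.

\myparagraph{Choosing layers.}
Run a breadth-first search from one root in each component of $G_0$. Pick a uniformly random
residue modulo $k+1$, delete all vertices whose depth has this residue, and call the remaining
graph $G$. Some residue is missed by $X$, so $X\subseteq V(G)$ with probability at least
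$1/(k+1)$. If $G$ is empty, return $A=\emptyset$.

A component of $G$ lies within at most $k$ consecutive layers of one search. Deleting the
later layers and contracting the earlier ones into the root shows that it is a subgraph of a
minor of $G_0$ of radius at most $k$. By Propositions~\ref{prop:local} and~\ref{prop:approx},
we can compute a tree decomposition of $G$ with bags of size at most $\tau=\Oh(k\log k)$.
Put $t=\lceil\sqrt k\rceil$, so that $p=\Oh(\sqrt k\log k)$.

\myparagraph{Choosing $S$.}
Apply Corollary~\ref{cor:list} to $G$, pick $i\in\{1,\ldots,m\}$ uniformly at random, and take
$S=S_i$ with its good tree decomposition. We have $\Exp|X\cap S|\leq3\beta k\leq168p$. Put
$s=336p$. By Markov's inequality, $|X\cap S|\leq s$ with probability at least $1/2$.

\myparagraph{Choosing colors.}
All bags of this decomposition have at most $q=7p\tau^2=k^{\Oh(1)}$ vertices. Color $V(G)$
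with $q$ colors so that no bag repeats a color. This can be done greedily from the root down,
because the previously colored vertices of a bag all lie in its parent bag. Draw $s$ colors
uniformly and independently, and return
\[
A=(V(G)\setminus S)\ \cup\ \{v\in S\colon\text{the color of $v$ was drawn}\}.
\]

Each bag contains at most $7p+s=\Oh(\sqrt k\log k)$ vertices of $A$, which proves~(P1). If
$|X\cap S|\leq s$, then all colors appearing on $X\cap S$ are drawn with probability at least
$q^{-s}$. Therefore
\[
\Prob(X\subseteq A)\geq\frac{1}{k+1}\cdot\frac12\cdot q^{-s}\geq2^{-\Oh(\sqrt k\log^2k)},
\]
which proves~(P2).
\end{proof}

\section{Conclusions}\label{sec:conc}

Apart from the three choices in Section~\ref{ss:sampling}, our algorithm is deterministic.
So it can be derandomized by enumeration.

\begin{theorem}\label{thm:det}
Fix an apex graph $H$. Given $k\geq2$ and an $H$-minor-free graph on $n\geq2$ vertices, one
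can list $2^{\Oh(\sqrt k\log^2k)}\log n$ induced subgraphs of treewidth $\Oh(\sqrt k\log k)$,
in deterministic time $2^{\Oh(\sqrt k\log^2k)}n^{\Oh(1)}$, so that every set of at most $k$
vertices is contained in one of them.
\end{theorem}
\begin{proof}
List the outputs for all $k+1$ residues, all $m=\Oh(k\log n)$ indices, and all $q^s$ sequences
of colors. By~(P2), each set of at most $k$ vertices is covered by some output.
\end{proof}

The first three questions at the end of the 2016 version of~\cite{FLMPPS} ask for a
deterministic construction, for disconnected patterns, and for arbitrary excluded minors.
Theorems~\ref{thm:det}, \ref{thm:main}, and~\ref{thm:minor} answer them in this order. Many
of the algorithmic consequences were already known from~\cite{Nederlof,MPP}. We do not
recover the counting algorithms of~\cite{Nederlof} or the results of~\cite{MPP} on
neighborhoods of the pattern. We close with two questions.

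\medskip\noindent\textbf{Q1.} Can treewidth $\Oh(\sqrt k)$ be combined with success
probability $2^{-\Oh(\sqrt k)}n^{-\Oh(1)}$? The logarithm left in Theorem~\ref{thm:sharp}
comes from guessing the colors.

\medskip\noindent\textbf{Q2.} Does the theorem of~\cite{MPP} on distance-$d$ neighborhoods in
$K_{3,h}$-minor-free graphs have a proof of the present kind? Markov's inequality is of no
direct use there, because the neighborhood may be arbitrarily large.

\appendix

\section{Extension to $H$-minor-free graphs and to treewidth $\Oh(\sqrt k)$}

Each of the following extensions replaces one step of the proof by a known theorem.

\subsection{An arbitrary excluded minor}

\begin{proposition}[Demaine, Hajiaghayi, and Kawarabayashi~\cite{DHK}]\label{prop:dhk}
Fix a graph $H$. Given an $H$-minor-free graph and an integer $k\geq1$, one can partition the
vertices into $k+1$ sets, in polynomial time, so that deleting any one of the sets leaves a
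graph of treewidth $\Oh(k)$.
\end{proposition}

\begin{theorem}\label{thm:minor}
Theorems~\ref{thm:main} and~\ref{thm:det} hold for every fixed graph $H$.
\end{theorem}
\begin{proof}
In the first choice of Section~\ref{ss:sampling}, delete a random part of this partition
instead of a residue class of layers. The rest of the proof uses only that $G$ has no $K_h$
minor and has treewidth $\Oh(k)$.
\end{proof}

\subsection{Saving a logarithmic factor}

Region growing can be replaced by the random partitions that originate with Klein, Plotkin,
and Rao~\cite{KPR}. We use the following consequence of the main theorem of~\cite{AGGNT}.
Edges of length zero are handled by contracting them first.

\begin{proposition}[\cite{AGGNT}]\label{prop:padded}
Given a $K_h$-minor-free graph with nonnegative edge lengths and a number $\Delta>0$, one can
sample a partition of the vertices in polynomial time with the following properties. Any two
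vertices in one part are at distance at most $\Delta$ in the graph. For every vertex $v$ and
every $\rho\geq0$, the closed ball of radius $\rho$ around $v$ meets more than one part with
probability $\Oh(h\rho/\Delta)$.
\end{proposition}

\begin{theorem}\label{thm:sharp}
For every fixed graph $H$, Theorem~\ref{thm:main} holds with treewidth $\Oh(\sqrt k)$ in (P1)
and probability $2^{-\Oh(\sqrt k\log k)}$ in (P2).
\end{theorem}
\begin{proof}
We improve Lemma~\ref{lem:separator} to $p=\Oh(t)$. Take $\ell$ from
Lemma~\ref{lem:lengths}, give each edge $uv$ the length $\max(\ell(u),\ell(v))$, and apply
Proposition~\ref{prop:padded} with $\Delta=\delta/4$. Put $v$ into $W$ if $\ell(v)>\Delta$ or
if the ball of radius $\ell(v)$ around $v$ meets more than one part. Then
$\Prob(v\in W)=\Oh(\ell(v))$, so $\Exp\,\hc(W)\leq Ct$ for a constant $C$.

If an edge joins two parts, then an end of it with the larger value of $\ell$ lies in $W$.
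Thus each component of $G-W$ lies in one part. For vertices $x,y$ of such a component we have
$\dist(x,y)\leq\ell(x)+\Delta\leq\delta/2$. So the component is narrow and has weight at most
$1-\delta/4$, which suffices as in Lemma~\ref{lem:separator}.

We resample until $\hc(W)\leq2Ct$; each trial succeeds with probability at least $1/2$.
The algorithm needs at most $M$ such sets, where $M$ is polynomial in the input size. Allow
$M$ trials for each, and return $A=\emptyset$ if the trials ever run out. For each outcome of
the first choice in Section~\ref{ss:sampling}, this happens with probability at most
$M2^{-M}\leq1/2$. Otherwise Section~\ref{sec:proof}, modified as in Theorem~\ref{thm:minor},
applies with $p,s=\Oh(\sqrt k)$ and $q=k^{\Oh(1)}$, which gives the stated bounds.
\end{proof}

\end{document}
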